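# THE EPIMORPHISM PROBLEM FOR HYPERBOLIC 3-MANIFOLD GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that decides whether a finitely presented group maps onto the fundamental group of a given orientable hyperbolic 3-manifold of finite volume. In particular, (i) one can decide whether a knot group maps onto the group of a hyperbolic knot; and (ii) the ranks of these 3-manifold groups are computable, as Kapovich and Weidmann showed in the closed case. On the way, we compute a finite description of the images of all homomorphisms between the two groups.

**Contents.** 1. Introduction. 2. Strategy. 3. Hyperbolic 3-manifold groups. 4. An algorithm that lists images. 5. Splittings and shortening. 6. Finding a generating instance. 7. Proof of the main result. 8. Proof of Proposition 6.3 in the presence of cusps.

## 1. Introduction

The *epimorphism problem* asks for an algorithm that takes finite presentations of groups $G$ and $\Gamma$ and decides whether $\Gamma$ is a quotient of $G$. The case $G=1$ is the triviality problem, so no such algorithm exists in general. One therefore restricts the target $\Gamma$ to some class and leaves the source arbitrary.

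Few classes of targets are known to work. Finite and abelian targets are elementary. Virtually cyclic targets were treated by Friedl and Löh [14], and free targets by Razborov [25].

There are also two negative results, both for classes with solvable isomorphism problem. Remeslennikov [26] proved that the epimorphism problem is unsolvable for nilpotent groups. Baumslag, Miller and Short [3] proved that the rank of a hyperbolic group cannot be computed, so for hyperbolic targets the problem is unsolvable even when the source is free.

For 3-manifolds, epimorphisms are induced by maps of degree one, and they define a partial order on prime knots. Agol and Liu [1] proved Simon's conjecture that a knot group maps onto only finitely many knot groups. The order has been tabulated up to eleven crossings [19], with twisted Alexander polynomials used to rule out epimorphisms. To our knowledge, no algorithm for comparing two given knots was known. Our main result is the following.

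**Theorem 1.** *There is an algorithm which, given finite presentations of a group $G$ and of the fundamental group $\Gamma$ of an orientable hyperbolic 3-manifold of finite volume, decides whether $G$ maps onto $\Gamma$.*

The manifold need not be supplied. It is enough to know that $\Gamma$ is such a group.

**Corollary 2.** *Given diagrams of a knot $K$ and a hyperbolic knot $K'$, one can decide whether the group of $K$ maps onto the group of $K'$.*

**Corollary 3** (Kapovich and Weidmann [20] in the closed case). *The rank of the fundamental group of an orientable hyperbolic 3-manifold of finite volume is computable.*

The result of [20] is the closest to ours. It covers torsion-free word-hyperbolic Kleinian targets and free sources. Theorem 1 allows cusps and, more importantly, relations in the source.

The relations are handled by the next theorem. A *frame* (Definition 3.4) is a finite labelled graph describing a family of subgroups of $\Gamma$. If there are no cusps, such a family consists of the groups
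$$\langle \gamma_1H_1\gamma_1^{-1},\dots,\gamma_pH_p\gamma_p^{-1},\delta_1,\dots,\delta_b\rangle,$$
where the $H_i$ are fixed finitely generated subgroups and the $\gamma_i,\delta_j\in\Gamma$ are arbitrary.

**Theorem 4.** *Given $G$ and $\Gamma$ as in Theorem 1, one can compute finitely many frames whose groups are, up to conjugacy, exactly the images of the homomorphisms $G\to\Gamma$.*

This is an effective form of what the Makanin–Razborov diagrams of Sela [29] and Groves [16] say about images. Kharlampovich, Myasnikov and Taam [23] construct covers of such diagrams effectively for torsion-free hyperbolic targets. For our purpose it is essential that every step preserves the image of the homomorphism.

Our method says nothing about Seifert fibred targets or groups of satellite knots. We do not estimate the running time.

## 2. Strategy

The proof of Theorem 4 rests on an idea from the solution by Dahmani and Groves [10] of the isomorphism problem for toral relatively hyperbolic groups. They express, in a decidable theory, that a homomorphism is *short* in its conjugacy class. For increasing $k$, they then ask whether some short homomorphism, injective on the ball of radius $k$, is missing from their list. A negative answer certifies that the list is complete. If the answer is always positive, the homomorphisms converge to an action on an $\mathbb R$-tree, and the source splits. Groves and Wilton [17] applied this procedure to systems of equations.

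We need the procedure to stop even when the source splits. So our homomorphisms must also be short with respect to precomposition by automorphisms. This is a comparison of lengths, and we do not know how to express it by the rational constraints used in [10].

We therefore change the decidable theory. Since $\Gamma<\mathrm{PSL}_2(\mathbb C)$, a comparison of lengths is a semi-algebraic condition, and Tarski's algorithm applies. (Manning [24] also used real algebraic geometry on representation varieties, to recognize hyperbolic structures.) The price is that we must quantify over representations that are not discrete. However, the limiting argument uses discreteness only for finitely many words at a time, and that much is semi-algebraic too.

The outcome is a *certificate*. It shows that every homomorphism can be modified, without changing its image, until one of two things happens. Either it lies in a smaller representation variety, or it is bounded on each rigid vertex group of a fixed splitting. Noetherian induction then gives Theorem 4.

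It remains to decide whether $\Gamma$ is one of the groups of a frame. If all parameters of the frame are large, a ping-pong argument shows that the group is proper. Otherwise one parameter takes finitely many values and can be eliminated. This follows the plan of [20], using short carrier graphs as in Souto [30]. Weidmann and Weller [32] developed a related theory of folds in the presence of parabolic subgroups.

**Remark 2.1** (Closed case). If there are no cusps, the only unipotent subgroup is trivial and all edges of a frame are free. Subsection 6.2 and Section 8 can then be skipped.

## 3. Hyperbolic 3-manifold groups

From now on $\Gamma$ is as in Theorem 1.

### 3.1. Geometry

The group $\Gamma$ is a lattice in $\mathrm{PSL}_2(\mathbb C)$ with algebraic entries, and has a finite-sided Dirichlet polyhedron defined over the algebraic numbers. We can find such a description as follows. Enumerate finite-volume polyhedra with algebraic orientation-preserving face pairings, and test the hypotheses of Poincaré's theorem [12]. In parallel, apply Tietze transformations to the resulting presentations until the given one appears.

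A *cusp point* is a fixed point $\xi$ of a parabolic element of $\Gamma$. Its stabilizer $P_\xi\cong\mathbb Z^2$ is the centralizer of each of its nontrivial elements. If $g\xi'=\xi$, conjugation by $g$ gives an isomorphism $P_{\xi'}\to P_\xi$ that does not depend on $g$, and we use it to identify these groups. From the polyhedron we compute:

- representatives of the conjugacy classes of the $P_\xi$, called *standard*;
- an invariant family of closed horoballs $B_\xi$, pairwise at distance at least $1$, and a point $o$ in the complement $X$ of their interiors;
- for any $K$, the finite set $\{g\in\Gamma: d(o,go)\le K\}$, and a number $D_0$ such that this set generates $\Gamma$ when $K=D_0$;
- a number $\varepsilon>0$, with $e^\varepsilon$ rational, such that loxodromic elements of $\Gamma$ have translation length at least $\varepsilon$, and nontrivial elements of $P_\xi$ move each point of $\partial B_\xi$ by at least $\varepsilon$.

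We use two standard facts about $\mathbb H^3$.

**(G1)** Let $g$ be an isometry of translation length at least $\varepsilon$ and let $y$ be at distance $r$ from its axis. Alternatively, let $1\ne g\in P_\xi$ and let $y$ be at distance $r>0$ from $B_\xi$. Then $\sinh(d(y,gy)/2)\ge\cosh(r)\sinh(\varepsilon/2)$.

**(G2)** Given $D$, one can compute $D'$ and $D''$ with the following property. If all subpaths of length at most $D'$ of a path are $(1,D)$-quasigeodesics, then the path is a $(D'',D'')$-quasigeodesic, within Hausdorff distance $D''$ of a geodesic [6, Chapter 3].

### 3.2. Algorithmic tools

We regard $\mathrm{PSL}_2(\mathbb C)$ as an affine algebraic group. An element is *unipotent* if it is parabolic or trivial; this is a Zariski closed condition. The function $e^{d(y,gy)}$ is semi-algebraic in $(g,y)$. So Tarski's theorem decides first-order statements about representations that involve unipotence and inequalities between sums of displacements.

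The group $\Gamma$ is toral relatively hyperbolic, so the following result applies to it.

**Theorem 3.1** (Dahmani [8, 9]). *There is an algorithm which, given a presentation of a toral relatively hyperbolic group and a finite system of equations and inequations over it, decides whether the system has a solution.*

A group $L$ is *fully residually* $\Gamma$ if for each finite subset of $L\smallsetminus\{1\}$, some homomorphism $L\to\Gamma$ kills none of its elements. A group is *CSA* if its maximal abelian subgroups are malnormal. In a CSA group, commutation is transitive on nontrivial elements, and solvable subgroups are abelian.

**Proposition 3.2.** *A finitely generated fully residually $\Gamma$ group $L$ is torsion-free and CSA. Its abelian subgroups are finitely generated, of bounded rank. All its finitely generated subgroups are finitely presented.*

*Proof.* By Kharlampovich and Myasnikov [22], $L$ embeds in a group obtained from $\Gamma$ by finitely many extensions of centralizers. That group is toral relatively hyperbolic [7], which gives the first two assertions. It is coherent, because $\Gamma$ is coherent [28] and amalgamation over finitely generated abelian subgroups preserves coherence [21]. ∎

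### 3.3. Subgroups

By the theorems of Agol, Calegari–Gabai, Canary and Wise (see [2], and [5] for retractions), every finitely generated $H\le\Gamma$ satisfies one of the following.

**(F)** There are a normal subgroup $\Gamma_1$ of finite index and a surjection $\chi:\Gamma_1\to\mathbb Z$ whose kernel is finitely generated and contained in $H$.

**(R)** There are a subgroup $\Gamma_1\ge H$ of finite index and a retraction $r:\Gamma_1\to H$.

As in [15], either situation can be confirmed by enumeration. So, given generators of $H$, we can find $\chi$ or $r$.

**Lemma 3.3.** *Given $r$ as in (R), one can do the following.*

1. *Decide membership in $H$.*
2. *Compute $\{h\in H:h\xi'=\xi\}$ for given cusp points $\xi,\xi'$.*
3. *Compute $\sigma$ such that every point of $X$ on a geodesic between points of $Ho$ is within $\sigma$ of $Ho$.*

*Proof.* For (1), note that $H$ is the fixed set of $r$.

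For (2), put $P=P_\xi\cap\Gamma_1$. The set of elements of $\Gamma_1$ taking $\xi'$ to $\xi$ is empty or is a computable coset $P\gamma$. We have $p\gamma\in H$ if and only if $p^{-1}r(p)=\gamma r(\gamma)^{-1}$. If $r(P)\le P_\xi$, this is a linear equation. Otherwise $r(P)$ fixes a point $\eta\ne\xi$ at infinity. Then $p^{-1}\eta=\gamma r(\gamma)^{-1}\eta$, which leaves at most one candidate for $p$.

For (3) we use an estimate of Floyd [13]. Let $d_X$ be the path metric of $X$. The retraction bounds the distortion of $H$. So we can compute $C$ such that any two points of $Ho$ are joined by a $(C,C)$-quasigeodesic $c$ of $(X,d_X)$, parametrized by arc length, that stays within $C$ of $Ho$.

Let $x\in X$ lie on the hyperbolic geodesic between the ends of $c$. Let $R=d_X(x,c(t_0))$ be its distance from $c$, and suppose $R\ge C$. Then
$$d_X(x,c(t))\ge\max\{R,\,|t-t_0|/3C\}.$$
Replacing chords of horoballs by horocyclic arcs gives $d_X\le2\sinh(d/2)$, and hence $\sinh d\ge d_X^2/2$. Seen from $x$, the path $c$ has angular speed at most $1/\sinh d(x,c(t))$ and sweeps an angle at least $\pi$. Therefore
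$$\pi\le\int 2\,d_X(x,c(t))^{-2}\,dt\le 24C/R .$$
So $R\le8C$, and we may take $\sigma=9C$. ∎

### 3.4. Frames

**Definition 3.4.** A *frame* is a finite connected graph with a finitely generated subgroup $H_v\le\Gamma$ at each vertex $v$. Each edge is declared *free* or *cuspidal*. Each orientation $e$ of a cuspidal edge carries a cusp point $\xi_e$, and $\xi_e,\xi_{\bar e}$ lie in the same $\Gamma$-orbit.

An *instance* assigns to each oriented edge a *value* $g_e\in\Gamma$, with $g_{\bar e}=g_e^{-1}$, and with $g_e\xi_{\bar e}=\xi_e$ if $e$ is cuspidal. The *products along* an edge path $e_1\cdots e_m$ through vertices $v_0,\dots,v_m$ are the elements $h_0g_{e_1}h_1\cdots g_{e_m}h_m$ with $h_i\in H_{v_i}$. The products along closed paths at a vertex form the *group* of the instance, which is well defined up to conjugacy. The instance is *generating* if its group is $\Gamma$. The *groups of the frame* are the groups of its instances.

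The *blocks* of a frame are the components of the graph formed by all vertices and the cuspidal edges. Let $p$ be the number of blocks, and let $b$ be the first Betti number of the graph obtained by shrinking each block to a point. The *complexity* of the frame is the pair
$$(2b+p,\ \text{number of cuspidal edges}),$$
ordered lexicographically.

Given values of the cuspidal edges, let $U_1,\dots,U_p$ be the groups of the blocks. As the free edges vary, we obtain exactly the groups
$$\langle\gamma_1U_1\gamma_1^{-1},\dots,\gamma_pU_p\gamma_p^{-1},\delta_1,\dots,\delta_b\rangle,\qquad\gamma_i,\delta_j\in\Gamma .$$
So the groups of a frame depend only on its blocks and on $b$.

We can *fix* a cuspidal edge $e$ from $v$ to $w$ at an admissible value $g$. If $v=w$, delete $e$ and adjoin $g$ to $H_v$. Otherwise contract $e$, label the new vertex by $\langle H_v,gH_wg^{-1}\rangle$, and replace $\xi_f$ by $g\xi_f$ for the cuspidal edges $f$ that started at $w$. The new frame has smaller complexity. Its groups are those of the instances with $g_e=g$.

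## 4. An algorithm that lists images

### 4.1. Systems and certificates

A *system* is a finite presentation of a group $G$, on generators $x_1,\dots,x_n$, together with a finite set $\Pi$ of words. Its *variety* $V\subset\mathrm{PSL}_2(\mathbb C)^n$ consists of the representations of $G$ that send each word of $\Pi$ to a unipotent element. A *solution* is a point of $V$ with image in $\Gamma$.

A word is *null* if it is trivial at every point of $V$, and *unipotent* if it is unipotent at every point of $V$. Both properties are decidable. Let $L$ be the quotient of $G$ by all null words. Every point of $V$ factors through $L$.

A *degeneration* of the system is obtained by adding a non-null word to the relators, or a non-unipotent word to $\Pi$. Its variety is strictly smaller than $V$.

**Definition 4.1.** A point $\rho\in V$ is *$k$-generic* if it lies in no degeneration defined by a word of length at most $k$. It is *$k$-discrete* if, for all words $u,w$ of length at most $k$:

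- (D1) $\rho(u)$ is unipotent or has translation length at least $\varepsilon$;
- (D2) if $\rho(u)$ and $\rho(w)$ both move some point of $\mathbb H^3$ by less than $\varepsilon$, then they commute.

Both conditions are semi-algebraic, and every solution is $k$-discrete for all $k$.

**Definition 4.2.** A *certificate* consists of an integer $k$ and a quotient $G'$ of $G$ by finitely many null words, subject to one of the following conditions.

*First kind.* Every homomorphism $G'\to\Gamma$ kills a non-null word of length at most $k$.

*Second kind.* We are also given data (a) and (b), and statement (c) holds.

(a) An isomorphism of $G'$ with the fundamental group of a finite graph of finitely presented groups, whose edge maps need not be injective. Each vertex is marked as *abelian* or *rigid*.

- An abelian vertex carries the standard presentation of some $\mathbb Z^m$.
- A rigid vertex $v$ carries a finite generating set $S_v$, two elements of which have as commutator a non-null word of length at most $k$.
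- Each nontrivial edge group is some $\mathbb Z^m$, generated by unipotent words of length at most $k$ that are not all null. Such an edge has at least one rigid end.

For $\rho\in V$, put
$$\ell_v(\rho)=\inf_{y\in\mathbb H^3}\sum_{s\in S_v}d(y,\rho(s)y),\qquad \ell(\rho)=\sum_{v\text{ rigid}}\ell_v(\rho).$$

(b) A finite set $\mathcal A$ of automorphisms of $G'$, each sending the words of $\Pi$ to unipotent words.

(c) If $\rho\in V$ is $k$-generic and $k$-discrete and $\ell(\rho)>\log k$, then $\ell(\rho\circ\alpha)<\ell(\rho)-\log2$ for some $\alpha\in\mathcal A$.

Certificates can be enumerated. Theorem 3.1 checks those of the first kind. For the second kind, isomorphisms and automorphisms of finitely presented groups can be enumerated, and Tarski's theorem checks the rest. So the following proposition, proved in Section 5, lets us find a certificate by search.

**Proposition 4.3.** *Every system has a certificate.*

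### 4.2. From certificates to frames

**Lemma 4.4.** *From a certificate one can compute finitely many degenerations and finitely many frames with the following properties.*

1. *Every group of one of the frames is the image of a homomorphism $G\to\Gamma$.*
2. *Up to conjugacy, the image of each solution is the image of a solution of one of the degenerations, or a group of one of the frames.*

*Proof.* Take all degenerations defined by words of length at most $k$. For a certificate of the first kind, nothing more is needed.

Consider a certificate of the second kind. If $\phi$ is a solution and $\alpha\in\mathcal A$, then $\phi\circ\alpha$ is a solution with the same image. Applying (c) repeatedly, we reach a solution that either lies in one of the degenerations, or is $k$-generic with $\ell(\phi)\le\log k$. We construct frames for the latter case.

Let $v$ be a rigid vertex, with group $A_v$. Some point $y$ is moved at most $1+\log k$ by each element of $\phi(S_v)$. If $y$ lay at greater depth than this in a horoball, $\phi(A_v)$ would preserve that horoball and be abelian, contrary to genericity. So $y$ is within computable distance of $\Gamma o$. Thus $\phi|_{A_v}$ is conjugate to a member of a computable finite list of homomorphisms. By genericity we may keep only those that send each nontrivial adjacent edge group to a nontrivial parabolic group.

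Choose a member $\theta_v$ of the list for each rigid vertex, and put $H_v=\theta_v(A_v)$. A homomorphism $G'\to\Gamma$ is specified by homomorphisms on the vertex groups, each of which may be conjugated freely, and by elements $g_e$ that conjugate the two restrictions to each edge group to one another. We describe all those that extend the $\theta_v$.

An edge with trivial group imposes no condition, and we declare it free.

Let $w$ be an abelian vertex with a nontrivial adjacent edge group. The image of $A_w$ centralizes a nontrivial parabolic element, so we may take it to lie in a standard cusp group $P=P_\xi$. Choose $P$. The restriction to each adjacent edge group is then prescribed, because the homomorphism given at the rigid end has at most one conjugate with values in $P$.

Write $A_w=A^0_w\times\mathbb Z^q$, where $A^0_w$ is the smallest direct factor containing the adjacent edge groups. Either the prescriptions have no extension to $A_w$, and we discard our choices, or they determine the map on $A_w^0$ and leave it arbitrary on $\mathbb Z^q$. Let $H_w$ be the image of $A_w^0$, and attach $q$ cuspidal loops at $w$, all of whose cusp points are $\xi$.

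The two restrictions to each nontrivial edge group are now known. If they are not conjugate, discard the choices. Otherwise the conjugating elements form a coset of a cusp group, so they are exactly the admissible values of a cuspidal edge.

Finally, let $w$ be an abelian vertex $\mathbb Z^m$ whose adjacent edge groups are all trivial. Put $H_w=1$. If $m\ge1$, attach either one free loop, or $m$ cuspidal loops at a standard cusp point. Up to conjugacy, this accounts exactly for the images of $\mathbb Z^m$.

There are finitely many choices in all, and each one not discarded gives a frame. Its instances define homomorphisms $G'\to\Gamma$ with the corresponding images, which proves (1). Our solution $\phi$ arises from one of them, which proves (2). ∎

*Proof of Theorem 4.* Start with the system $(G,\emptyset)$. Find a certificate, apply Lemma 4.4, and repeat with each degeneration. This builds a finitely branching tree. Along a branch the varieties strictly decrease, so every branch is finite, and the tree is finite by König's lemma. Output all the frames produced. ∎

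## 5. Splittings and shortening

In this section we prove Proposition 4.3.

Suppose first that $L$ is not fully residually $\Gamma$. By Hilbert's basis theorem, there is a quotient $G'$ of $G$ by finitely many null words with the same representations in $\mathrm{PSL}_2(\mathbb C)$ as $L$. For large $k$, this gives a certificate of the first kind.

So assume that $L$ is fully residually $\Gamma$. By Proposition 3.2 it is finitely presented, and we take $G'=L$.

### 5.1. A maximal splitting

A subgroup of $L$ is *admissible* if it is abelian, consists of unipotent elements, and contains all roots in $L$ of its elements. The trivial subgroup is admissible. (Closure under roots is also required of the essential splittings of [10].)

A *cusp splitting* is a minimal graph of groups decomposition of $L$, possibly trivial, such that:

- the edge groups are admissible;
- the elements of $\Pi$ are elliptic;
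- no vertex of valence two has both of its edge groups equal to the vertex group.

**Lemma 5.1.** *The number of edges of a cusp splitting is bounded.*

*Proof.* The number of edges with trivial group is bounded by Grushko's theorem.

Call a vertex *thin* if it has valence two and its group equals one of its edge groups. Collapsing that edge at every thin vertex gives a reduced splitting over abelian groups. By Bestvina and Feighn [4], such splittings of a finitely presented group have boundedly many edges.

It remains to bound the length of a path with thin interior vertices and nontrivial edge groups $E_1,E_2,\dots$. Consecutive groups are strictly nested. We cannot have $E_{i-1}>E_i<E_{i+1}$, since the two larger groups would form a nontrivial amalgam and yet commute. So the sequence first increases and then decreases. The rank changes at each step, because the groups are closed under roots. Proposition 3.2 now bounds the length. ∎

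Fix a cusp splitting $\mathbb A$ with the largest number of edges. Its edge groups are finitely generated, so its vertex groups are finitely generated, and hence finitely presented. The vertex groups are closed under roots, since the edge groups are.

Conjugate each element of $\Pi$ into a vertex group. For a non-abelian vertex group $A$, let $\mathcal H_A$ consist of the adjacent edge groups and of the cyclic groups generated by those conjugates that we placed in $A$. Then:

**(∗)** *$A$ has no nontrivial splitting over an admissible subgroup in which all members of $\mathcal H_A$ are elliptic.*

Indeed, such a splitting would refine $\mathbb A$ to a cusp splitting with more edges.

### 5.2. Limit $\mathbb R$-trees

Let $A$ be a non-abelian vertex group of $\mathbb A$, at a vertex $v$, with finite generating set $S=S_v$. Suppose that $\rho_k\in V$ is $k$-generic and $k$-discrete, and that $\lambda_k=\ell_v(\rho_k)$ tends to infinity. Choose $y_k$ with $\sum_{s\in S}d(y_k,\rho_k(s)y_k)\le\lambda_k+1$.

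Fix a non-principal ultrafilter, to which "almost all" refers. The ultralimit of $(\mathbb H^3,d/\lambda_k,y_k)$ is an $\mathbb R$-tree on which $A$ acts. Its base point $x$ minimizes $\sum_s d(x,sx)$, and the minimum is $1$. So there is no global fixed point. Let $T$ be the minimal subtree. It contains $x$, since otherwise moving $x$ towards $T$ would decrease the sum.

**Lemma 5.2.**

1. *Every member of $\mathcal H_A$ fixes a point of $T$.*
2. *Arc stabilizers are abelian and closed under roots.*
3. *The stabilizer of a tripod or of an unstable arc is admissible.*

*Proof.* Unipotent isometries have translation length zero, so unipotent elements are elliptic in $T$. A finitely generated abelian group of elliptic isometries of a tree has a fixed point. This proves (1).

Let $g\in A$ be non-unipotent. By genericity and (D1), $\rho_k(g)$ has translation length at least $\varepsilon$ for large $k$. By (G1), the fixed set of $g$ in the ultralimit is either empty or the whole line obtained as the limit of the axes of the $\rho_k(g)$. In particular, $g$ fixes no tripod, and has the same fixed set as its nontrivial powers. A nontrivial element that commutes with $g$ is loxodromic under $\rho_k$, with the same axis.

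If $g$ is unipotent, then $d(y,\rho_k(g)y)\le d(y,\rho_k(g^m)y)$ for all $y$ and all $m\ge1$. So again $g$ and $g^m$ have the same fixed set. Thus arc stabilizers are closed under roots in $A$, and hence in $L$.

Let $g,h$ fix an arc, and approximate the arc by segments $I_k\subset\mathbb H^3$. On the middle half of $I_k$, the isometries $\rho_k(g)$ and $\rho_k(h)$ agree with shifts along $I_k$ by $o(\lambda_k)$, up to an error tending to zero. So their commutator moves the midpoint of $I_k$ by an amount tending to zero. By (D2) and genericity, any two such commutators commute in $L$. The arc stabilizer is therefore metabelian, hence abelian. This proves (2).

Suppose that a non-unipotent element $g$ fixes an arc $I$. A nontrivial element fixing a subarc commutes with $g$, so it has the same limit line and fixes $I$. Hence $I$ is stable, and (3) follows. ∎

We quote two results on $\mathbb R$-trees.

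**Theorem 5.3** (Guirardel [18, Theorem 5.1]). *Let a finitely generated group $A$ act minimally and nontrivially on an $\mathbb R$-tree $T$, and let $\mathcal H$ be a finite family of elliptic subgroups. Assume that arc stabilizers satisfy the ascending chain condition. Assume also that stabilizers of unstable arcs are finitely generated and are not conjugate to proper subgroups of themselves. Then one of the following holds.*

- *$A$ splits relative to $\mathcal H$ over the stabilizer of an unstable arc or of an infinite tripod.*
- *$T$ is a graph of actions whose vertex actions are simplicial, axial, or of Seifert type.*

Here an *axial* action is an action on a line with finitely generated image and dense orbits. An action is of *Seifert type* if, modulo its kernel, it is dual to an arational measured foliation on a compact 2-orbifold.

**Theorem 5.4** (Rips and Sela [27, §5]; see also [31, §4]). *Let $A$ be generated by a finite set $S$ and act minimally on a graph of actions $T$. Suppose that some vertex tree $Y$ satisfies one of the following conditions.*

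- *$Y$ is axial, and its stabilizer is finitely generated free abelian.*
- *The stabilizer of $Y$ is the fundamental group of a compact surface, $Y$ is dual to an arational foliation on it, and every attaching point of $Y$ has nontrivial stabilizer in this group.*

*Then for each $x\in T$ there are $x'\in T$ and $\alpha\in\mathrm{Aut}(A)$ such that $\alpha$ acts as a conjugation on each point stabilizer, and*
$$\sum_{s\in S}d(x',\alpha(s)x')<\sum_{s\in S}d(x,sx).$$

The theorem is usually stated for freely indecomposable groups, where the condition on attaching points is automatic. The automorphism $\alpha$ extends, by conjugations, a change of basis or a mapping class of the stabilizer of $Y$. It makes the parts of the segments $[x,sx]$ that lie in translates of $Y$ arbitrarily short, and keeps the lengths of the other parts.

### 5.3. Shortening

**Proposition 5.5.** *There is $\alpha\in\mathrm{Aut}(A)$, acting as a conjugation on each member of $\mathcal H_A$, such that $\ell_v(\rho_k\circ\alpha)<\ell_v(\rho_k)-\log2$ for almost all $k$.*

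*Proof.* The hypotheses of Theorem 5.3 hold, by Lemma 5.2 and Proposition 3.2. Its first alternative is excluded by (∗), so $T$ is a graph of actions.

Suppose that some vertex tree $Y$ is not simplicial. If $Y$ is axial, its stabilizer is solvable, hence free abelian of finite rank. If $Y$ is of Seifert type, the kernel is an abelian normal subgroup of a non-abelian CSA group, so it is trivial. As $A$ is torsion-free, the orbifold is a surface. An attaching point with trivial stabilizer would give a free splitting of $A$ relative to $\mathcal H_A$, contrary to (∗). So Theorem 5.4 applies. It reduces $\ell_v(\rho_k)$ by a fixed positive multiple of $\lambda_k$, for almost all $k$.

Now suppose that $T$ is simplicial. Subdivide so that $x$ is a vertex and there are no inversions, and choose an oriented edge $e$. By (∗), its stabilizer contains a non-unipotent element $c$. Let $t_k$ be the translation length of $\rho_k(c)$, so that $\varepsilon\le t_k=o(\lambda_k)$. Replacing $c$ by its inverse if necessary, assume that $\rho_k(c)$ translates in the direction opposite to $e$, for almost all $k$.

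For $f=ge$, put $c_f=gcg^{-1}$ and $c_{\bar f}=c_f^{-1}$. This is well defined because the stabilizer of $e$ is abelian. Choose an integer $m$ with $m\varepsilon\ge7$. The $m$-th power of the Dehn twist in $c$ is the automorphism
$$\alpha(g)=c_{f_1}^m\cdots c_{f_r}^m\,g,$$
where $f_1,\dots,f_r$ are the translates of $e$ and $\bar e$ crossed, in this order, by $[x,gx]$. It acts as a conjugation on each point stabilizer.

Let $g\in S$. For almost all $k$, the geodesic $[y_k,\rho_k(g)y_k]$ runs within distance $1$ of the axis of each $\rho_k(c_{f_i})$, along a subsegment of length comparable to $\lambda_k$. These subsegments can be taken disjoint and in order. On the $i$-th one, choose a point $a_i$ and a later point $b_i$ with
$$d(a_i,b_i)=mt_k,\qquad d(a_i,\rho_k(c_{f_i}^m)b_i)\le4 .$$
The triangle inequality gives
$$
\begin{aligned}
d(y_k,\rho_k(\alpha(g))y_k)&\le d(y_k,a_1)+d(b_1,a_2)+\dots+d(b_r,\rho_k(g)y_k)+4r\\
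&\le d(y_k,\rho_k(g)y_k)-3r .
\end{aligned}
$$
By minimality of $T$, we have $r\ge1$ for some $g\in S$. Hence $\ell_v(\rho_k\circ\alpha)\le\lambda_k-2$. ∎

*Proof of Proposition 4.3.* In $\mathbb A$, collapse every edge with nontrivial group whose ends are both abelian. The new vertex groups are abelian, because $L$ is CSA. Mark the non-abelian vertices as rigid. For large $k$, this gives data as in Definition 4.2(a).

Let $\mathcal A_1\subset\mathcal A_2\subset\cdots$ be finite sets exhausting the automorphisms of $L$ that send each element of $\Pi$ to a conjugate. Suppose that statement (c) fails for $(\mathcal A_k,k)$ for all large $k$, and let $\rho_k$ be a counterexample. After passing to a subsequence, $\ell_v(\rho_k)\to\infty$ for some rigid vertex $v$.

The automorphism $\alpha$ of Proposition 5.5 acts as a conjugation on each adjacent edge group. So it extends to an automorphism of $L$ that acts as a conjugation on all other vertex groups. The extension lies in $\mathcal A_k$ for large $k$, and it does not change $\ell_w$ for $w\ne v$. This contradicts the choice of the $\rho_k$. ∎

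## 6. Finding a generating instance

### 6.1. Fibres

**Lemma 6.1.** *If some $H_v$ satisfies (F), one can decide whether the frame has a generating instance.*

*Proof.* Base the groups of the instances at $v$. Such a group $U$ contains $\ker\chi$. So $U=\Gamma$ if and only if $U\Gamma_1=\Gamma$ and $\chi(U\cap\Gamma_1)=\mathbb Z$.

The admissible values of an edge $e$ form finitely many cosets $N_e\gamma_e$, where $N_e$ is $\Gamma_1$ or $\Gamma_1\cap P_{\xi_e}$. Choose one coset for each edge, and write $g_e=n_e\gamma_e$. This choice determines $U\Gamma_1$; assume that $U\Gamma_1=\Gamma$. The Schreier generators of $U\cap\Gamma_1$ are then fixed words in the $n_e$ and in constants. Since $\Gamma_1$ is normal, their values under $\chi$ are affine functions of the classes of the $n_e$ in $H_1(N_e;\mathbb Z)$. So we must decide whether a given coset $C$ of a subgroup $M\le\mathbb Z^m$ contains a primitive vector.

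If $C$ lies on a line through the origin, there are at most two vectors to test. If some prime divides every vector of $C$, the answer is no. We claim that otherwise the answer is yes.

Choose $0\ne\mu\in M$. By the Chinese remainder theorem, there is $a\in C$, linearly independent of $\mu$, that is divisible by no prime dividing $\mu$. A prime dividing $a+j\mu$ divides all $2\times2$ minors of $(a,\mu)$. There are finitely many such primes, and each excludes at most one residue class of $j$. So $a+j\mu$ is primitive for some $j$. ∎

### 6.2. Cuspidal edges

Assume now that every $H_v$ satisfies (R). A *port* is a pair $(v,\xi_e)$, where $e$ is a cuspidal edge starting at $v$. The ports and the cuspidal edges form a graph, whose components we call *clusters*. The cusp groups of the ports of a cluster are canonically identified. Let $\Lambda_0$ be the subgroup generated by the groups $H_v\cap P_\xi$, as $(v,\xi)$ runs over the cluster.

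Two operations leave the groups and the complexity of a frame unchanged.

- Replace $\xi_e$ by $h\xi_e$, where $e$ starts at $v$ and $h\in H_v$.
- For a port $(v,\xi)$, adjoin $\Lambda_0\le P_\xi$ to $H_v$.

Call a frame *normalized* if its vertex groups satisfy (R), distinct ports at a vertex $v$ lie in distinct $H_v$-orbits, and $H_v\cap P_\xi=\Lambda_0$ at every port. By Lemma 3.3 we can test these conditions, and apply one of the operations when they fail. Each step merges two ports or enlarges a subgroup of $\mathbb Z^2$. So after finitely many steps, either the frame is normalized or some vertex group satisfies (F).

Consider an instance of a normalized frame. For ports $a,a'$ of one cluster, let $C(a,a')\subset\Gamma$ be the set of products along paths from $a$ to $a'$ in the cluster, with vertex elements taken from $\Lambda_0$. Call $g\in C(a,a')$ *inessential* if $a=a'$ and $g\in\Lambda_0$. The instance is *$K$-separated* if, for all such $a,a'$, every $g\in C(a,a')$ with $d(o,go)\le K$ is inessential.

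**Lemma 6.2.** *Given a normalized frame and $K$, one can compute finitely many frames of smaller complexity. Their groups are groups of the given frame, and include the groups of all its instances that are not $K$-separated.*

*Proof.* There are finitely many triples $(a,a',g)$ with $d(o,go)\le K$. We treat in turn each one for which $g$ carries the cusp point of $a'$ to that of $a$ and is not inessential. Consider the instances with $g\in C(a,a')$.

Sliding a cuspidal edge along another one at the same port changes neither the groups nor the sets $C(a,a')$. By such slides, turn the cluster into a star centred at $a$, together with loops at $a$ of values $q_1,\dots,q_m$. Then $C(a,a)$ is the group $\Lambda=\langle\Lambda_0,q_1,\dots,q_m\rangle$.

If $a'\ne a$, let $e$ be the edge from $a$ to $a'$. Then $g\in\Lambda g_e$. Since $\Lambda$ does not depend on $g_e$, replacing $g_e$ by $g$ leaves the group of the instance unchanged. So we fix $e$ at $g$.

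If $a'=a$, then $g\in\Lambda\smallsetminus\Lambda_0$. After Nielsen moves on the $q_i$, we have $g\in\Lambda_0q_1^j$ for some integer $j$. A nontrivial element of the finitely generated abelian group $P_\xi/\Lambda_0$ has finitely many roots. So, modulo $\Lambda_0$, the element $q_1$ lies in a computable finite set. We fix the first loop at each of these values. ∎

The next proposition describes the separated instances.

**Proposition 6.3.** *Given a normalized frame, one can compute $K,\kappa,\sigma$ with the following property. Take a $K$-separated instance and a block, and let $U$ be the group of the block, based at a vertex $v$. Let $Y$ be the union of the sets $uZ$, where $u$ is a product along a path of the block starting at $v$, and $Z$ is either $\{o\}$ or a horoball $B_\xi$ within $\sigma$ of $o$. Then:*

1. *$Y$ is $U$-invariant and $\kappa$-quasiconvex;*
2. *every $u\in U$ with $d(o,uo)\le D_0$ lies in $H_v$.*

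In the closed case, $U=H_v$ and $Y=H_vo$, so this is Lemma 3.3(3). The general case is proved in Section 8.

We note a consequence. The axis of a loxodromic $u\in U$ stays within $\kappa+2$ of $Y$. If $1\ne u\in U\cap P_\xi$, the geodesics $[o,u^jo]$ go arbitrarily deep into $B_\xi$, so $B_\xi\subset Y$. Hence, by (G1):

**(G3)** Given $D'$, one can compute $D$ such that each nontrivial element of $U$ moves each point at distance at least $D-1$ from $Y$ by more than $D'$.

### 6.3. Free edges

**Lemma 6.4.** *Let a normalized frame have $H_v\ne\Gamma$ for all $v$, and let $K$ be as in Proposition 6.3. One can compute finitely many frames of smaller complexity, whose groups are groups of the given frame. If the given frame has a $K$-separated generating instance, then one of these frames has a generating instance.*

*Proof.* Fix such an instance, and let $(U_i,Y_i)$, for $1\le i\le p$, be the groups and sets of its blocks. Since $H_v\ne\Gamma$, Proposition 6.3(2) shows that some element of $\Gamma\smallsetminus U_1$ moves $o$ by at most $D_0$.

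A *carrier* is a finite connected graph with first Betti number $b$ and the following data.

- There are $p$ *block vertices*, carrying the pairs $(U_i,Y_i)$.
- Every other vertex is *auxiliary*. It carries the trivial group and a one-point set $Y_v\subset\mathbb H^3$.
- Each edge $e$ from $v$ to $w$ carries a value $g_e\in\Gamma$ and a geodesic $\gamma_e$ from a point of $Y_v$ to a point of $g_eY_w$. We let $\gamma_{\bar e}$ be the reverse of $g_e^{-1}\gamma_e$.

We require the products along closed paths to give all of $\Gamma$. Our instance provides a carrier.

Choose a carrier whose total length is within $1$ of the infimum. Removing auxiliary vertices of valence one or two does not increase the length, so we may assume there are at most $N=3b+2p$ edges. Let $0=K_0<K_1<\dots<K_{N+1}$ grow fast enough for the argument below; the required growth is computable. For some $j\le N$, no edge has length in $(K_j,K_{j+1}]$. Call the edges of length at most $K_j$ *short*, and the others *long*.

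*Step 1: the short edges contain a cycle, or a path between distinct block vertices.*

Suppose not. Then the short edges form a forest, in which each tree contains at most one block vertex. Root each tree at its block vertex if it has one, and at any vertex otherwise. Translating the data at auxiliary vertices, we may assume that all short edges have value $1$.

Consider one tree, and let $(U,Y)$ be the pair at its root. The geodesic $\gamma_e$ of a long edge leaving the tree starts within $NK_j$ of $Y$. Moreover,
$$d(\gamma_e(t),Y)\ge t-1, \tag{1}$$
since otherwise reattaching $e$ to the root would save more than $1$ in length.

Put $D'=10(NK_j+\kappa+10)$, and choose $D>D'+1$ as in (G3). We take $K_{j+1}>2D$. Let $e,f$ be long oriented edges leaving the tree, and let $u\in U$, with $e\ne f$ or $u\ne1$. We claim that
$$d(\gamma_e(D),u\gamma_f(D))>D'. \tag{2}$$
If $e=f$, this follows from (1) and (G3). If $e\ne f$ and (2) fails, subdivide $e$ at $\gamma_e(D)$. Multiply the value of $f$ by $u$, and slide the origin of $f$ to the new vertex. This is possible also when $f=\bar e$. The result is a carrier that is shorter by at least $D-D'>1$, a contradiction.

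Now consider the path that runs backwards along $\gamma_e$, then along the geodesic from $\gamma_e(0)$ to $u\gamma_f(0)$, and then along $u\gamma_f$. By (1) and the quasiconvexity of $Y$, each outer segment fellow-travels the middle one for a bounded time. By (2), the two outer segments fellow-travel each other for a bounded time. So the path is a $(1,D_1)$-quasigeodesic, where $D_1$ is computable from $K_j$. The same holds for the path that goes from a point of $Y$ to $\gamma_e(0)$ and then follows $\gamma_e$.

Collapse the short trees. An element $g\in\Gamma\smallsetminus U_1$ is a product along a closed path with at least one long edge, in which no edge is followed by its reverse with trivial element in between. This gives a path from $o$ to $go$ made of translates of long geodesics, joined as in the previous paragraph. If $K_{j+1}$ is large enough, (G2) gives $d(o,go)>D_0$. This contradicts the first paragraph of the proof.

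*Step 2: construction of the frames.*

Take a minimal path or cycle as in Step 1, and slide one of its edges along the others. We obtain an edge $e$ from $v$ to $w$ with
$$d(Y_v,g_eY_w)\le K':=NK_N,$$
where either $v$ and $w$ are block vertices, possibly equal, or $v=w$ is auxiliary.

Suppose that $v$ and $w$ are block vertices. By the definition of the $Y_i$, we can slide the ends of $e$ through the blocks so that $e$ joins two vertices of the frame and $d(Z,g_eZ')\le K'$. Here $Z$ and $Z'$ belong to the finite list in Proposition 6.3. Each $P_\xi$ acts cocompactly on $\partial B_\xi$. So $g_e$ lies in one of finitely many computable double cosets $\mathrm{Stab}(Z)\,\gamma\,\mathrm{Stab}(Z')$.

Each such double coset is the set of products of values along two cuspidal edges through a new vertex with trivial group. (When $Z$ or $Z'$ is $\{o\}$, the corresponding edge is replaced by a constant, and is fixed as in Subsection 3.4.) Use this in place of a free edge. Either two blocks merge or $b$ drops by one, so the complexity decreases.

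Suppose that $v=w$ is auxiliary, so that $g_e$ moves some point $y$ by at most $K'$. Either $y$ is within computable distance of $\Gamma o$, or it lies deeper than $K'$ in a horoball, which $g_e$ then preserves. So $g_e$ is conjugate into a computable finite set or into a standard cusp group. Decrease $b$ by one, and add a new block with a single vertex. It carries either the cyclic group generated by a member of the finite set, or the trivial group and one cuspidal loop. Again $2b+p$ decreases.

In both cases there are finitely many possible new frames, and their list does not depend on the instance. Each merely restricts the value of one free edge, so its groups are groups of the given frame. The carrier gives a generating instance of one of them. ∎

## 7. Proof of the main result

*Proof of Theorem 1.* By Theorem 4, it suffices to decide whether a given frame has a generating instance.

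Run the normalization of Subsection 6.2. If a vertex group satisfying (F) appears, apply Lemma 6.1. If the normalized frame has $H_v=\Gamma$ for some $v$, which we can test by Lemma 3.3(1), answer yes.

Otherwise compute $K$ as in Proposition 6.3, and list the frames given by Lemmas 6.2 and 6.4. The original frame has a generating instance if and only if one of the listed frames does. In particular, the answer is no if the list is empty. Repeat the procedure with each listed frame. Complexities are well ordered and all lists are finite, so the procedure stops. ∎

*Proof of Corollaries 2 and 3.* For Corollary 2, apply Theorem 1 to the Wirtinger presentations. For Corollary 3, apply it to the free groups of rank $1,2,3,\dots$ until the answer is positive. ∎

## 8. Proof of Proposition 6.3 in the presence of cusps

In this section, *bounded* means bounded by a number computable from the frame, independent of the instance and of $K$. Choose $\sigma$ so that Lemma 3.3(3) holds for every vertex group, and so that the horoball of every port is within $\sigma$ of $o$. We begin with two remarks about a vertex group $H$.

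(A) A geodesic between points of $Ho$ lies in the union of the $\sigma$-neighbourhood of $Ho$ and the horoballs that meet this neighbourhood. Moreover, a point of the geodesic at bounded distance from $X$ is at bounded distance from $Ho$. Indeed, from a point at bounded depth in a horoball, the geodesic leaves the horoball after a bounded time in one of its two directions.

(B) Let $\xi$ be the cusp point of a port at this vertex. If $h\in H$ and $ho$ is at bounded distance from $B_\xi$, then $ho$ is at bounded distance from $\Lambda_0o$. Indeed, $h^{-1}B_\xi$ is one of finitely many horoballs. By Lemma 3.3(2), we can find $h'\in H$ with $h'^{-1}B_\xi=h^{-1}B_\xi$, in advance for each of these horoballs. Then $h\in(H\cap P_\xi)h'=\Lambda_0h'$.

Let $u$ be a product along a path of the block starting at $v$. Write
$$u=h_0g_1h_1\cdots g_nh_n,$$
where $g_i\in C(a_i,a_i')$, each $h_i$ lies in the appropriate vertex group, and $n$ is as small as possible. Let $\xi_i$ and $\xi_i'$ be the cusp points of the ports $a_i$ and $a_i'$.

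By minimality, no $g_i$ is inessential. Also $h_i\xi_{i+1}\ne\xi_i'$ for $1\le i<n$. Otherwise normalization would give $a_i'=a_{i+1}$ and $h_i\in\Lambda_0$, so that $g_ih_ig_{i+1}\in C(a_i,a_{i+1}')$, contrary to minimality.

Suppose that $n\ge1$. Put
$$u_i=h_0g_1\cdots g_{i-1}h_{i-1},\qquad B_i=u_iB_{\xi_i}=u_ig_iB_{\xi_i'} .$$
These horoballs lie in $Y$, and consecutive ones are distinct. Let $y_i$ be the point of $B_i$ nearest to $B_{i-1}$, and let $z_i$ be the point of $B_i$ nearest to $B_{i+1}$. Here we use $o$ in place of $B_0$, and $uo$ in place of $B_{n+1}$.

For $1\le i<n$, the points $u_ig_io$ and $u_{i+1}o=u_ig_ih_io$ are within $\sigma$ of $B_i$ and $B_{i+1}$ respectively. These horoballs are convex and at distance at least $1$. So the geodesic between the two points passes at bounded distance from both $z_i$ and $y_{i+1}$. Similarly, $[o,h_0o]$ passes at bounded distance from $y_1$, and $[u_ng_no,uo]$ passes at bounded distance from $z_n$.

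Each of these geodesics is a translate of a geodesic between orbit points of a vertex group. By (A) and (B), it follows that $y_i$ is at bounded distance from $u_i\Lambda_0o$, and $z_i$ is at bounded distance from $u_ig_i\Lambda_0o$.

The elements of $\Lambda_0g_i\Lambda_0$ lie in $C(a_i,a_i')$ and are not inessential. Since the instance is $K$-separated, there is a bounded $D_2$ with
$$d(y_i,z_i)\ge K-D_2\qquad\text{for all } i.$$

Consider the broken geodesic through $o,y_1,z_1,\dots,y_n,z_n,uo$. Each segment other than the chords $[y_i,z_i]$ realizes the distance between two convex sets, and these sets contain the adjacent chords. When there are two adjacent chords, the sets are at distance at least $1$. So every subpath of length at most $K-D_2$ is a $(1,D_3)$-quasigeodesic, for a universal constant $D_3$.

Choose $K$ large enough for (G2) to apply and to give $d(o,uo)>D_0$. If $u\in U$ moves $o$ by at most $D_0$, we must then have $n=0$, that is, $u\in H_v$. This proves (2).

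By (G2), the geodesic $[o,uo]$ is at bounded distance from the broken geodesic. The chords lie in $Y$, and the other segments are at bounded distance from $Y$ by (A). When $n=0$, (A) applies directly to $[o,uo]$. The same argument works from any vertex of the block, so every geodesic between two of the points $uo$ stays at bounded distance from $Y$. Each horoball in $Y$ is convex and lies within $\sigma$ of such a point. Hence $Y$ is $\kappa$-quasiconvex for a computable $\kappa$. It is $U$-invariant by definition, which proves (1). ∎
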